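\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\co}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathcal B}
\newcommand{\p}{{\bf p}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\infty}
\newcommand{\cd}{\cdot}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\st}[1]{\par\medskip{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip$\triangleleft$\ }
\newcommand{\fp}{\ $\triangleright$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Extremely flat and extremely injective}
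\centerline{\bf normed modules over $c_0$: a complete description}

\sect{Introduction: the main results and their background}

\noindent This paper is concerned with the modules that preserve isometries under
the projective tensor product. It also treats the dual notion, that of a module
which can replace the scalar field in the Hahn--Banach theorem. We use the
terminology of Helemskii \cite{h1,h3}.

Scalars are complex. Normed modules are contractive, and they need not be
complete. A {\it sequence algebra} is a normed algebra $A$ of sequences, with
coordinate-wise operations, which contains the finite sequences as a dense
subalgebra and in which every unit vector $\p^n$ has norm 1. The principal example
is $c_0$. Let $\cK$ be a class of normed $A$-modules.

\st{Definition} A normed module $Z$ is {\it extremely flat with respect to $\cK$},
briefly {\it $\cK$-flat}, if $i\otimes_A{\bf 1}_Z$ is isometric for every isometric
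morphism $i:X\to Y$ between modules in $\cK$. Here $\otimes_A$ is the non-completed
projective module tensor product. A normed module $W$ is {\it $\cK$-injective} if,
for every such $i$, each contractive morphism $X\to W$ extends along $i$ to a
contractive morphism $Y\to W$.

\medskip
For a module $X$ and $x\in X$ put $x_n:=\p^n\cd x$ and $X_n:=\p^n\cd X$. Let
$X_{00}$ be the linear span of the $X_n$, and $X_{es}$ its closure. The module is
{\it essential} if $X=X_{es}$. It is {\it homogeneous} if $\|x\|=\|y\|$ whenever
$\|x_n\|=\|y_n\|$ for all $n$. We denote by $\cH_{es}\subset\cH\subset\cN$ the
classes of essential homogeneous modules, of homogeneous modules, and of all normed
modules. (In \cite{h3} homogeneity is defined with inequalities in place of the
equalities. Our results hold with either definition: the sufficiency proofs use
only the weaker one, and our test modules satisfy the stronger one.)

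For normed spaces, extreme flatness means being dense in an $L_1$-space, by
Grothendieck's theorem \cite{gro}. The main theorem of \cite{h1} is a module
version of this. It says that a {\it homogeneous} $c_0$-module $Z$ is
$\cH_{es}$-flat exactly when every $Z_n$ is dense in an $L_1$-space, and that the
same condition describes $\cH$-flatness when $Z$ is {\it homogeneous and
essential}. (See \cite{h2} for the setting of sequence algebras.) It is also shown
in \cite{h1} that $l_\ii$ is not $\cH$-flat. Later Nemesh \cite{n1,n2} studied
flatness and injectivity with respect to all Banach modules, in particular for
annihilator modules, ideals and classical sequence modules.

We describe the flat and the injective $c_0$-modules for each of the three classes
$\cH_{es}$, $\cH$ and $\cN$, with no assumption on the module. For flatness with
respect to $\cH$ and $\cH_{es}$ the base can be any sequence algebra.

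\medskip
Eventually constant sequences $\xi$ act on every $A$-module, the constant sequence
$1$ acting as the identity. Call a module {\it unconditional} if
$\|\xi\cd x\|\le\|\xi\|_\ii\|x\|$ for all such $\xi$. For an arbitrary normed module
$Z$, let $Z^\flat$ be its separated completion for the seminorm
$$
\inf\Big\{\sum_k\|\xi^k\|_\ii\|z^k\|:\ z=\sum_k\xi^k\cd z^k\Big\},
$$
where the sums are finite and the $\xi^k$ are eventually constant. This is an
unconditional Banach module. It is just the completion of $Z$ when $Z$ is
homogeneous, and also when $Z$ is an essential $c_0$-module.

For a module $Z$ that is tested for flatness we add one more coordinate: we put
$Z_\ii:=Z/Z_{es}$ and write $z_\ii$ for the coset of $z$. Consider the following
conditions on an unconditional Banach module $Z$. In the first of them
$n\in\N\cup\{\ii\}$.

\begin{itemize}
\item[$(L_n)$] $Z_n$ is isometrically a space $L_1(\mu_n)$, and for every $z\in Z$,
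every measurable set $\Delta$ and every $\e>0$ there is $z'\in Z$ with
$$z'_n=\chi_\Delta z_n,\qquad \|z'\|+\|z-z'\|\le\|z\|+\e.$$
\item[$(B)$] For every $z\in Z$ and $\e>0$ there is $u\in Z_{es}$ with
$$\|z-u\|\le\|z_\ii\|+\e,\qquad \|u\|\le\|z\|-\|z_\ii\|+\e.$$
\item[$(C)$] If $z_\ii=z'_\ii$, then for every $n\in\N$
$$\|\p^n\cd z+(1-\p^n)\cd z'\|+\|z_\ii\|\le\|z\|+\|z'\|.$$
\end{itemize}

\st{Theorem I} {\it A normed module $Z$ over a sequence algebra is $\cH$-flat if
and only if $Z^\flat$ satisfies $(B)$, $(C)$ and $(L_n)$ for all
$n\in\N\cup\{\ii\}$.}

\st{Theorem II} {\it A normed module $Z$ over a sequence algebra is $\cH_{es}$-flat
if and only if $(Z^\flat)_{es}$ satisfies $(L_n)$ for all $n\in\N$.}

\medskip
For essential modules $(L_\ii)$, $(B)$ and $(C)$ hold trivially. For homogeneous
modules and finite $n$, the second half of $(L_n)$ follows from the first. Thus the
theorem of \cite{h1} is a special case (Example 6.1). In general the coordinate
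spaces do not decide the question (Examples 6.2--6.4).

For the class of all modules the answer is a concrete list. Let
$c_0^+=c_0\oplus_1\co$ be the unitization of $c_0$. Given a measure $\mu$ and
measurable sets $\Delta_1,\Delta_2,\dots$, put
$$
L(\mu,(\Delta_n)):=\{f\in L_1(\mu;c_0):\ f_n=0\text{ a.e. outside }\Delta_n
\text{ for all }n\}.
$$

\st{Theorem III} {\it A normed $c_0$-module is $\cN$-flat if and only if its
completion is isometrically isomorphic, as a module, to
$L_1(\nu;c_0^+)\oplus_1L(\mu,(\Delta_n))$ for some $\nu$, $\mu$ and $(\Delta_n)$.}

\medskip
We turn to Hahn--Banach type theorems. For a module $W$ that is tested for
injectivity, the additional coordinate is the annihilator:
$W_\ii:=\Ann W=\{w:A\cd w=0\}$. The module is {\it faithful} if $W_\ii=0$. Put
$P^N:=\p^1+\dots+\p^N$. Let $V$ be an unconditional module which is the algebraic
direct sum of the spaces $V_n$, $n\le\ii$. We denote by $\widehat V$ the module of
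all families $w=(w_n)_{n\le\ii}$, $w_n\in V_n$, such that
$$
\|w\|:=\sup_N\|w_1+\dots+w_N+w_\ii\|<\ii .
$$
A {\it Stonean space} is an extremally disconnected compact space, possibly empty.
We call $V$ a {\it box module} if the following holds for all $n\le\ii$.

\begin{itemize}
\item[$(M_n)$] $V_n$ is isometrically $C(\Om_n)$ with $\Om_n$ Stonean, and for every
$v\in V$ with $v_n=0$ and $\|v\|<1$ there is $\rho_n(v)\in C(\Om_n)$ such that
$$\{a\in V_n:\|v+a\|\le1\}=\{a\in C(\Om_n):|a|\le\rho_n(v)\}.$$
\end{itemize}
The set on the left will be called the {\it section over $v$}. A box module is
{\it additive at infinity} if there are positively homogeneous maps
$q_n:V_n\to C(\Om_\ii)_+$, $n\in\N$, such that
$$
\|v+a\|=\max\Big\{\|v\|,\ \Big\||a|+\sum_nq_n(v_n)\Big\|_\ii\Big\}
\qquad(v\in V_{00},\ a\in V_\ii).\eqno(*)
$$
By scaling, $(*)$ is equivalent to the identity $\rho_\ii(v)=1-\sum_nq_n(v_n)$ for
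$v\in V_{00}$, $\|v\|<1$.

Finally, given clopen subsets $\Om_1,\Om_2,\dots$ of a Stonean space $\Om$, let
$F(\Om,(\Om_n))$ be the module of sequences $w_n\in C(\Om)$ such that $w_n=0$
outside $\Om_n$ and $\|w\|:=\sup_\om\sum_n|w_n(\om)|<\ii$. The space of operators
$\bb(c_0^+,E)$, where $E$ is a normed space, is a module under
$(a\cd T)(b)=T(ab)$.

\st{Theorem IV} {\it Let $W$ be a normed $c_0$-module, not necessarily a dual one.

{\rm(i)} $W$ is $\cH_{es}$-injective if and only if $W_{es}$ is complete and
$W_{00}$ is a box module.

{\rm(ii)} Let $W^\sharp$ be $W$ with the equivalent norm $\sup\|\xi\cd w\|$, the
supremum being taken over eventually constant $\xi$ with $\|\xi\|_\ii\le1$. Then
$W$ is $\cH$-injective if and only if $W^\sharp$ is isometrically isomorphic to
$\widehat V$ for a box module $V$ that is additive at infinity.

{\rm(iii)} $W$ is $\cN$-injective if and only if it is isometrically isomorphic to
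$\bb(c_0^+,C(\Om'))\oplus_\ii F(\Om,(\Om_n))$ for some Stonean spaces $\Om',\Om$ and
clopen sets $\Om_n\subseteq\Om$.}

\medskip
A few words about the proofs. The central step is a rigidity statement about pairs
of norms, Lemma 2.2. It forces all sections of the unit ball of an injective module
to be order intervals for one and the same order. A finite-dimensional test then
gives $(*)$. In Section 3 these two properties are shown to be sufficient, and in
Section 4 they are translated into properties of the predual. Section 5 deals with
the class $\cN$.

Several ingredients have known relatives. Condition $(B)$ is an approximate form of
Yost's $1\frac12$-ball property \cite{yost} for $Z_{es}\subseteq Z$. The test in
Proposition 2.4 amounts to a form of Cartwright's splitting property \cite{car},
and Theorem IV(iii) is parallel to the structure theory of injective Banach
lattices \cite{car,hay}. The first step of Lemma 2.2 is a perturbation argument of
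the kind used for the Amir--Cambern theorem \cite{cam}. Weighted sup-norms also
appear in the description of injective Banach couples \cite{pn}.

\sect{1. Preliminary reductions}

Measure spaces are taken strictly localizable. This does not change the class of
$L_1$-spaces, and it ensures that $L_1(\mu)^*=L_\ii(\mu)$ is a $C(\Om)$ with $\Om$
Stonean. For Stonean $\Om$, suprema and infima of bounded families of real
functions in $C(\Om)$ are understood in the lattice sense. Recall that every
$a\in C(\Om)$ is then of the form $u|a|$ with $u\in C(\Om)$ unimodular. We use the
following known facts.

\begin{itemize}
\item[(F1)] $Z$ is $\cK$-flat if and only if $Z^*$ is $\cK$-injective
\cite[Prop.~1.1]{h1}.
\item[(F2)] A normed space is {\it injective}, that is, operators into it extend
with preservation of norm, if and only if it is isometric to $C(\Om)$ with $\Om$
Stonean (Nachbin, Goodner, Kelley, Hasumi \cite{has}).
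\item[(F3)] Let $\Om$ be Stonean, $Y$ a linear space, and $r:Y\to C(\Om)_+$
subadditive with $r(\lm y)=|\lm|r(y)$. An operator $\va$ from a subspace of $Y$ into
$C(\Om)$ with $|\va(x)|\le r(x)$ extends to $Y$ with the same estimate. (Apply the
Hahn--Banach--Kantorovich theorem \cite[Ch.~1]{ab} to $\re\va$ and complexify.)
\item[(F4)] If $C(\Om)$ is isometric to a dual space, then it is $*$-isomorphic to
some $L_\ii(\mu)$. For a Banach space $E$, every isometric isomorphism
$E^*\to L_\ii(\mu)$ is adjoint to an isometric isomorphism $L_1(\mu)\to E$
\cite[Ch.~III]{tak}.
\item[(F5)] A projection $S$ is an {\it $M$-projection} if
$\|w\|=\max\{\|Sw\|,\|w-Sw\|\}$ for all $w$, and an {\it $L$-projection} if
$\|w\|=\|Sw\|+\|w-Sw\|$. Every $M$-projection on the dual of a Banach space is
adjoint to an $L$-projection \cite[Thm.~I.1.9]{hww}.
\end{itemize}

Until Section 5, $A$ is any sequence algebra, except where Theorem IV is concerned.
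We have $A\subseteq c_0$ and $\|a\|_\ii\le\|a\|$. A bounded operator between modules
is a morphism as soon as it commutes with all $\p^n$.

\st{Proposition 1.1} {\it Homogeneous modules are unconditional. Let $\cK$ be $\cH$
or $\cH_{es}$. Then $Z$ is $\cK$-flat if and only if $Z^\flat$ is. For $A=c_0$, a
module $W$ is $\cK$-injective if and only if $W^\sharp$ is.}

\pf Unimodular eventually constant sequences act isometrically on a homogeneous
module $X$. Every eventually constant $\xi$ with $\|\xi\|_\ii\le1$ is the mean of two
of them, so $X$ is unconditional. If $\va:X\to Z^*$ is a contractive morphism, then
$$|\va(x)(\xi\cd z)|=|\va(\xi\cd x)(z)|\le\|\xi\|_\ii\|x\|\|z\|.$$
Hence the contractive morphisms $X\to Z^*$ and $X\to(Z^\flat)^*$ are the same, and
(F1) applies. Likewise the contractive morphisms $X\to W$ and $X\to W^\sharp$ are the
same.\fp

\st{Proposition 1.2} {\it Let $Z$ be an unconditional Banach module, $W:=Z^*$ and
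$V:=W_{00}\oplus W_\ii$. Then $W_n=(Z_n)^*$ for all $n\le\ii$. For $w\in W$ the series
$\sum_{n\in\N}w_n$ converges weak$^*$, and $w_\ii:=w-\sum_{n\in\N}w_n$ lies in $W_\ii$.
The map $w\mapsto(w_n)_{n\le\ii}$ identifies $W$ with $\widehat V$; in particular}
$$
\|w\|=\sup_N\|P^N\cd w+w_\ii\|.\eqno(1.1)
$$
{\it Restriction is an isometric isomorphism of $W^e:=\{w:w_\ii=0\}$ onto
$(Z_{es})^*$.}

\pf The first assertion holds because each $\p^n$ acts as a contractive projection
and $W_\ii=(Z_{es})^\perp$. The module $W$ is unconditional. So if vectors
$w_n\in W_n$ have partial sums bounded by $c$, then $\sum_n|w_n(z)|\le c\|z\|$. This
gives the convergence, and shows that every family in $\widehat V$ comes from $W$.

The vector $P^N\cd w+w_\ii$ is the weak$^*$ limit of $(1-P^M+P^N)\cd w$ as $M\to\ii$,
so its norm is at most $\|w\|$. It tends weak$^*$ to $w$ as $N\to\ii$, and (1.1)
follows. For $w\in W^e$, (1.1) says that $\|w\|=\|w|_{Z_{es}}\|$. Finally, every
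functional on $Z_{es}$ extends to some $w\in W$, and $w-w_\ii\in W^e$ is another
extension.\fp

\sect{2. Sections of the unit ball}

A {\it model} is a normed module
$Y=Y_1\oplus\dots\oplus Y_N\oplus Y'\oplus Y''$ of the following kind. The algebra
acts on $Y_k$ through the $k$-th coordinate and annihilates $Y'$ and $Y''$. The norm
of a vector is a non-decreasing function of the norms of its $N+2$ components. If
$Y'=Y''=0$, then the model and its submodules belong to $\cH_{es}$. Other models are
not homogeneous, but they can still serve as tests.

\st{Lemma 2.1} {\it Let $W$ be $\cH$-injective, and let $X$ be a submodule of a model
$Y$. Then every contractive morphism $\va:X\to W$ extends to a contractive morphism
$Y\to W$.}

\pf Let $\widetilde Y$ consist of the sequences $y=(y_k)$ with $y_k\in Y_k$ for
$k\le N$, $y_k\in Y'$ for odd $k>N$ and $y_k\in Y''$ for even $k>N$, whose odd and
even subsequences have limits $y'$ and $y''$. Put $\pi(y):=(y_1,\dots,y_N,y',y'')$ and
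$$\|y\|:=\max\{\|\pi(y)\|,\ \sup_{k>N}\|y_k\|\}.$$
With the coordinate-wise action, $\widetilde Y$ is a homogeneous module. The map $\pi$
is a contractive morphism. It has an isometric linear right inverse, obtained by
making both subsequences constant.

Extend $\va\pi$ from $\pi^{-1}(X)$ to a contractive morphism on $\widetilde Y$. The
extension vanishes on $\ker\pi$, so it factors through a contractive morphism
$Y\to W$. The latter extends $\va$.\fp

\st{Lemma 2.2} {\it Let $p_0,p_1$ be equivalent norms on a space $E$. Suppose that
for every $t>0$ the space $E$ with the norm $N_t:=\max\{p_0,tp_1\}$ is isometric to
some $C(K)$, $K$ compact. Then every extreme point of the dual unit ball of $p_0$ is
proportional to an extreme point of the dual unit ball of $p_1$, and conversely.}

\pf We may assume $E\ne0$. Let $\|\cd\|_t$ be the norm dual to $N_t$, $B_t$ its unit
ball, and $\mathcal E_t$ the set of extreme points of $B_t$. For each $t$ we regard
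$(E^*,\|\cd\|_t)$ as a space of measures. Then $\mathcal E_t$ consists of the
unimodular multiples of Dirac measures. In particular, two points of $\mathcal E_t$
at distance less than 2 are unimodular multiples of each other.

$1^0$. Let $f$ be a measure of norm 1, and suppose that for some $0<\kappa\le1$
$$
\max_{|\lm|=1}\|f+\lm h\|\ge\kappa(1+\|h\|)\quad\text{for all measures }h.\eqno(2.1)
$$
We claim that if $\eta:=1-\kappa^2<1/3$, then $f$ is within $2\eta$ of an extreme point.

Take a Borel set $\Delta$, and put $m:=|f|(\Delta)$ and $h:=(2\chi_\Delta-1)f$. Then
$$\|f+\lm h\|=m|1+\lm|+(1-m)|1-\lm|\le2\sqrt{m^2+(1-m)^2}.$$
Therefore $\min\{m,1-m\}\le2m(1-m)\le\eta$. So every Borel set has $|f|$-mass at most
$\eta$ or at least $1-\eta$. As $\eta<1/3$, the sets of the first kind are closed
under finite unions. If all points were of the first kind, then by regularity they
would have neighbourhoods of the first kind, and compactness would give
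$\|f\|\le\eta$. Hence some point has mass at least $1-\eta$, which proves the claim.

Extreme points clearly satisfy (2.1) with $\kappa=1$. So this property characterizes
them among the vectors of norm 1. Consequently the set
$\{(t,f):f\in\mathcal E_t\}$ is closed in $(0,\ii)\times E^*$ for the norm topology.

Further, if $t'/t$ is close to 1, then the norms $\|\cd\|_t$ and $\|\cd\|_{t'}$ differ
by a factor close to 1. So a point of $\mathcal E_t$, after normalization, satisfies
(2.1) for $\|\cd\|_{t'}$ with $\kappa$ close to 1. We can therefore fix
$\delta\in(0,1)$ with the following property: if $r<s\le(1+\delta)r$ and
$t,t'\in[r,s]$, then every point of $\mathcal E_t$ is at $\|\cd\|_r$-distance less
than $1/2$ from $\mathcal E_{t'}$. Note that $\|\cd\|_t\le\|\cd\|_r$ for $t\ge r$.

$2^0$. Take such $r,s$, and take $f\in\mathcal E_r$, $g\in\mathcal E_s$ with
$\|f-g\|_r<1/2$. We claim that $f$ and $g$ are proportional.

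For $t\in[r,s]$ we have $N_t=\max\{N_r,(t/s)N_s\}$. So $B_t$ is the convex hull of
$B_r\cup(t/s)B_s$, and $\mathcal E_t\subseteq\mathcal E_r\cup(t/s)\mathcal E_s$.
Choose $h\in\mathcal E_t$ with $\|h-f\|_r<1/2$. If $h\in\mathcal E_r$, then $h$ is a
unimodular multiple of $f$, whence $f\in\mathcal E_t$. Otherwise
$(s/t)h\in\mathcal E_s$ and $\|(s/t)h-g\|_s\le(1-t/s)+1<2$, whence
$(t/s)g\in\mathcal E_t$.

Thus the closed sets $\{t:f\in\mathcal E_t\}$ and $\{t:(t/s)g\in\mathcal E_t\}$ cover
$[r,s]$. They contain $r$ and $s$ respectively, so they have a common point
$t\in[r,s]$. For this $t$, the vectors $f$ and $(t/s)g$ are points of $\mathcal E_t$
at distance at most $1/2+\delta<2$. This proves the claim.

It follows that the set of lines spanned by the points of $\mathcal E_t$ does not
depend on $t$. It remains to note that $N_t=p_0$ for small $t$ and $N_t=tp_1$ for
large $t$.\fp

\st{Proposition 2.3} {\it Let $W$ be unconditional. If $W$ is $\cH_{es}$-injective,
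then $V:=W_{00}$ is a box module. If $W$ is $\cH$-injective, then
$V:=W_{00}\oplus W_\ii$ is a box module.}

\pf Fix $n$ (finite in the first case) and $v\in V$ with $v_n=0$, $\|v\|<1$. The
section over $v$ is the closed unit ball of an equivalent norm $p\ge\|\cd\|$ on
$W_n$. We show that $W_n$ with the norm $\max\{p,t\|\cd\|\}$ is an injective space.
It is enough to take $t\ge1$; put $\alpha:=1/t$.

Let $I$ be $\{1,\dots,N\}$ in the first case and $\{1,\dots,N,\ii\}$ in the second.
Here $N\ge2$ is so large that $I$ contains $n$ and the support of $v$. For a normed
space $E$, let $Y(E)$ be the model with $E$ at the place $n$ and $\co$ at the other
places of $I$. The place $\ii$ is $Y'$, and $Y''=0$. The norm is
$$
\|x\|:=\max\{s,\ (1-\alpha)s+\alpha\|x_n\|_E\}=s+\alpha(\|x_n\|_E-s)_+,
\qquad s:=\max_{k\ne n}|x_k|.
$$
For an operator $T:E\to W_n$ define a morphism $Y(E)\to W$ by
$\va_T(x):=Tx_n+\sum_{k\ne n}x_kv_k$. It is contractive if and only if
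$$
p(Ty)\le\|y\|_E\quad\text{and}\quad\|Ty\|\le\alpha\|y\|_E\qquad(y\in E).\eqno(2.2)
$$
For necessity, take all $x_k$, $k\ne n$, equal to 1, and then all equal to 0. For
sufficiency, write $x_n=y+y'$ with $\|y\|_E\le s$ and
$\|y'\|_E=(\|x_n\|_E-s)_+$. Then
$\|\va_T(x)\|\le\|Ty+sv\|+\|Ty'\|\le\|x\|$.

Let $E\subseteq E'$, and let $T$ satisfy (2.2). By injectivity (with Lemma 2.1 in the
second case), $\va_T$ extends contractively to $Y(E')$. The extension maps $E'$ into
$W_n$, so it equals $\va_{T'}$, where $T'$ extends $T$ and satisfies (2.2). This is
the required injectivity.

By (F2), the case $v=0$ gives $W_n=C(\Om_n)$ with $\Om_n$ Stonean. For general $v$,
(F2) and Lemma 2.2 show that the extreme points of the dual ball of $p$ are exactly
the functionals $\lm\gamma(\om)\delta_\om$, $|\lm|=1$, $\om\in\Om_n$, for some
function $\gamma>0$. Hence $p(a)=\sup_\om\gamma(\om)|a(\om)|$. Since $(W_n,p)$ is
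itself a $C(K)$-space, it contains a vector $u$ at which all these extreme points
have modulus 1. Then $1/\gamma=|u|$ is continuous, and we put $\rho_n(v):=|u|$.\fp

\st{Proposition 2.4} {\it If $W$ is unconditional and $\cH$-injective, then the box
module $W_{00}\oplus W_\ii$ is additive at infinity.}

\pf Fix $v=P^N\cd v$. On the open convex set
$G:=\{s\in\mathbb R^N:\|s\cd v\|<1\}$ put $r(s):=\rho_\ii(s\cd v)$. The unit ball of
$W$ is convex, so each function $s\mapsto r(s)(\om)$ is concave, and hence
continuous.

Take $s',s''\in G$ with positive coordinates, and let $s:=(s'+s'')/2$. Consider the
model $Y=\co^N\oplus\co\oplus\co$ whose unit ball consists of the $(x,y',y'')$ such
that, for some $\lm\in[0,1]$,
$$
|y'|\le\lm,\qquad|y''|\le1-\lm,\qquad|x_k|\le\lm s'_k+(1-\lm)s''_k\quad(k\le N).
$$
On the submodule $\{y'=y''\}$ define the morphism
$\va(x,y,y):=x\cd v+2y\,r(s)$. It is contractive. Indeed, for a vector of the unit
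ball we may assume by symmetry that $\lm\le1/2$, and then
\begin{align*}
\|\va(x,y,y)\|&\le\|(\lm s'+(1-\lm)s'')\cd v+2\lm r(s)\|\\
&=\|2\lm(s\cd v+r(s))+(1-2\lm)s''\cd v\|\le1.
\end{align*}
By Lemma 2.1, $\va$ has a contractive extension
$(x,y',y'')\mapsto x\cd v+y'a'+y''a''$, where $a',a''\in W_\ii$ and $a'+a''=2r(s)$.
Evaluating it at $(s',1,0)$ and $(s'',0,1)$, we get $|a'|\le r(s')$ and
$|a''|\le r(s'')$. Hence $2r(s)\le r(s')+r(s'')$.

Together with concavity and continuity, this shows that $r$ is affine on
$G\cap[0,\ii)^N$. Also $r(0)=1$. Consequently, for $b\in W_n$ the function
$q_n(b):=(1-\rho_\ii(tb))/t\ge0$ does not depend on small $t>0$, it is positively
homogeneous in $b$, and $\rho_\ii(v)=1-\sum_nq_n(v_n)$ when $\|v\|<1$.\fp

\sect{3. Extending morphisms of homogeneous modules}

In the next two statements $V$ is a box module, $X$ is a submodule of a homogeneous
module $Y$, and $\va:X\to\widehat V$ is a contractive morphism. The coordinates of
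$\va(x)$ are $\va_n(x_n)$, $n\in\N$, and $\va_\ii(x)$, where $\va_n:X_n\to C(\Om_n)$
and $\va_\ii$ vanishes on $X_{00}$. Put
$$
m_n:=\sup\{|\va_n(x)|:\ x\in X_n,\ \|x\|\le1\}\in C(\Om_n).
$$

\st{Lemma 3.1} {\it For $x\in X$, $y\in x+Y_{00}$ and $N\in\N$ we have}
$$
\Big\|\sum_{n\le N}\|y_n\|m_n+\va_\ii(x)\Big\|\le\|y\|.\eqno(3.1)
$$

\pf First let $y=x$. We prove by induction on $k=0,\dots,N$ that for all $x\in X$
$$
\Big\|\sum_{n\le k}\|x_n\|m_n+\sum_{k<n\le N}\va_n(x_n)+\va_\ii(x)\Big\|\le\|x\|.
$$
For $k=0$ this is the contractivity of $\va$. For the step to $k$, let $\|x\|<1$, and
let $v$ be the vector on the left with its $k$-th coordinate deleted. Replacing $x_k$
by any $b\in X_k$ of the same norm changes neither $\|x\|$ nor $v$. So
$\|v+\va_k(b)\|<1$ by the induction hypothesis. Hence $\|v\|<1$ and
$|\va_k(b)|\le\rho_k(v)$. Taking the supremum over $b$, we obtain
$\|x_k\|m_k\le\rho_k(v)$, that is $\|v+\|x_k\|m_k\|\le1$. Scaling completes the step.

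In general, choose $M\ge N$ with $y-x=P^M\cd(y-x)$. For each $n\le M$ with $X_n\ne0$,
replace $x_n$ by a vector of $X_n$ of norm $\|y_n\|$. Call the result $x'\in X$. Its
coordinates have the same norms as those of $y-\sum y_n$, the sum being taken over
the $n\le M$ with $X_n=0$. So $\|x'\|\le\|y\|$. Since $\va_\ii(x')=\va_\ii(x)$, and
$m_n=0$ when $X_n=0$, the first case applied to $x'$ gives (3.1).\fp

\st{Theorem 3.2} {\it If the box module $V$ is additive at infinity, then
$\widehat V$ is $\cH$-injective.}

\pf We extend $\va$ to $Y$. By (F3), $\va_n$ extends to $\psi_n:Y_n\to C(\Om_n)$ with
$|\psi_n(y)|\le\|y\|m_n$. To deal with $\va_\ii$, put $d_n:=q_n(m_n)$. Apply (3.1) to
$x=0$ and $P^N\cd y$, and use $(*)$. We get
$$
\Big\|\sum_{n\le N}\|y_n\|d_n\Big\|_\ii\le\Big\|\sum_{n\le N}\|y_n\|m_n\Big\|\le\|y\|
\qquad(y\in Y).\eqno(3.2)
$$
So we can define $r:Y\to C(\Om_\ii)_+$ by
$$
r(y):=\inf\Big\{\|y'\|-\sum_{n\le N}\|y'_n\|d_n:\ y'\in y+Y_{00},\ N\in\N\Big\}.
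$$
Clearly $r(\lm y)=|\lm|r(y)$. To see that $r$ is subadditive, take representatives
$y',y''$ of two cosets. Increasing $N$ decreases the expression in braces, so we may
use the same $N$ for both. For $n\le N$ with $Y_n\neq0$, replace $y'_n$ and $y''_n$ by
$\|y'_n\|e_n$ and $\|y''_n\|e_n$, where $e_n\in Y_n$ is a unit vector. By homogeneity,
neither the cosets nor the two expressions change. Now
$\|y'_n+y''_n\|=\|y'_n\|+\|y''_n\|$ for $n\le N$. Hence the expression for $y'+y''$ is
at most the sum of those for $y'$ and $y''$, as required.

By (3.1) and $(*)$ we have $|\va_\ii(x)|\le r(x)$ on $X$. By (F3), $\va_\ii$ extends to
$\psi_\ii:Y\to C(\Om_\ii)$ with $|\psi_\ii(y)|\le r(y)$. In particular, $\psi_\ii$
vanishes on $Y_{00}$, and
$$|\psi_\ii(y)|+\sum_{n\le N}\|y_n\|d_n\le\|y\|.\eqno(3.3)$$
By $(M_n)$, the norm of $V$ is monotone in the modulus of each coordinate. Using this,
and then $(*)$, (3.2) and (3.3), we obtain
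$$
\Big\|\sum_{n\le N}\psi_n(y_n)+\psi_\ii(y)\Big\|\le
\Big\|\sum_{n\le N}\|y_n\|m_n+\psi_\ii(y)\Big\|\le\|y\|.
$$
So $\psi_n(y_n)$ and $\psi_\ii(y)$ are the coordinates of a contractive morphism
$Y\to\widehat V$ extending $\va$.\fp

\st{Proof of Theorem IV(i)}
\pf Morphisms from essential modules take values in $W_{es}$. So we may assume that
$W$ is essential. Then $w=\lim_NP^N\cd w$ for all $w$, and $W$ is unconditional.

Suppose that $W$ is complete and $V:=W_{00}$ is a box module. Since $V_\ii=0$, Theorem
3.2 applies. We have $W=(\widehat V)_{es}$, so $W$ is $\cH_{es}$-injective.

Conversely, let $W$ be $\cH_{es}$-injective. By Proposition 2.3, $W_{00}$ is a box
module; in particular each $W_n$ is complete. Take $w$ in the completion of $W$. Let
$X\subseteq W$ be the span of the vectors $w_n$, and $Y$ its closure in the completion.
These are essential $c_0$-modules with coordinate spaces of dimension at most 1, so
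they are homogeneous. The inclusion $X\to W$ extends continuously to $Y$. Hence
$P^N\cd w$ converges in $W$, and $w\in W$.\fp

For dual modules, the necessity in Theorem IV(ii) is already contained in Propositions
1.2, 2.3 and 2.4. In the general case we need a substitute for weak$^*$ sums.

\st{Proof of Theorem IV(ii)}
\pf By Proposition 1.1 and Theorem 3.2, only the following remains. Let $W$ be
unconditional and $\cH$-injective, so that $V:=W_{00}\oplus W_\ii$ is a box module
satisfying $(*)$. We must identify $W$ with $\widehat V$. For $w\in W$, let
$\hat w\in\widehat V$ have the coordinates $w_n$, $n\in\N$, and $0$ at infinity.

Call $w\in W$ {\it centred} if there are $\delta>0$ and functions
$1\ge\tau_1\ge\tau_2\ge\dots$ in $C(\Om_\ii)$, with infimum 0, such that for all $M$
$$
\|b+\delta(1-P^M)\cd w\|\le1\quad\text{whenever }b\in W_\ii,\ |b|\le1-\tau_M.
$$
One may decrease $\delta$ and increase the $\tau_M$. So, by convexity, the centred
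vectors form a linear subspace.

$1^0$. {\it If $w$ is centred and $a\in W_\ii$, then $\|\hat w+a\|\le\|w+a\|$.}

Write $a=u|a|$ with $u$ unimodular. For $M\ge N$ we have
$$
\|P^N\cd w+a+(1-P^M)\cd w\|\le\|w+a\|,\qquad
\|\delta^{-1}(1-\tau_M)u-(1-P^M)\cd w\|\le\delta^{-1}.
$$
Add the two vectors and apply $(*)$. This gives
$|a|+\sum_{n\le N}q_n(w_n)\le\|w+a\|+\tau_M/\delta$. Take the infimum over $M$. Since
also $\|P^N\cd w\|\le\|w+a\|$, the claim follows from $(*)$. In particular, a centred
$w$ with $\hat w=0$ is zero: take $a=-w$.

$2^0$. {\it Let $v\in\widehat V$ vanish at infinity and on an infinite set
$S\subseteq\N$. Then there is a centred $w$ with $\hat w=v$ such that}
$$
\|\xi\cd w+a\|\le\|\xi\cd v+a\|\qquad
(\xi\text{ eventually constant},\ a\in W_\ii).\eqno(3.4)
$$

Consider the finite sequences $s$ of non-negative rationals with $\|s\cd v\|<1$. For
each of them take the norm on $W_\ii$ whose unit ball is the section over $s\cd v$,
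and multiply it by a positive constant so that it is at most $\|\cd\|$. List these
countably many norms as $(p_k)_{k\in S}$, each one occurring infinitely often.

Let $Y$ consist of the pairs $(\xi\cd v,y)$, where $\xi$ is a convergent scalar
sequence and $y=(y_k)_{k\in S}$ is a convergent sequence in $W_\ii$. Give it the
coordinate-wise action and the norm
$$\max\{\|\xi\cd v+\lim y\|,\ \sup_kp_k(y_k)\}.$$
This module is homogeneous. Indeed, suppose that the coordinate norms of
$(\xi\cd v,y)$ are at most those of $(\xi'\cd v,y')$, and let $a,a'$ be the limits of
$y,y'$. Then $p_k(a)\le p_k(a')$ for all $k$. If $\|\xi'\cd v+a'\|<1$, then for each $N$
there is a rational $s\ge|P^N\xi|$ as above with $\|s\cd v+a'\|<1$. Thus $a'$, and
hence $a$, lies in the section over $s\cd v$. So $\|P^N\xi\cd v+a\|\le1$. It follows
that $\|\xi\cd v+a\|\le\|\xi'\cd v+a'\|$, which is what we need.

On the submodule where $\xi\cd v\in W_{00}$, the map
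$(\xi\cd v,y)\mapsto\xi\cd v+\lim y$ is a contractive morphism into $W$. Extend it to
a contractive morphism $\psi:Y\to W$ and put $w:=\psi(v,0)$. Then $\hat w=v$, and
constant sequences $y$ give (3.4). By (3.4) and $(*)$, $w$ is centred: take $\delta$
with $\delta\|v\|\le1$ and $\tau_M:=\delta\sup_N\sum_{M<n\le N}q_n(v_n)$.

$3^0$. Every $v\in\widehat V$ with $v_\ii=0$ is the sum of its odd and even parts. By
$1^0$ and $2^0$, it is therefore $\hat w$ for a unique centred vector $w=:Jv$. The map
$v+a\mapsto Jv+a$ is a linear bijection $\widehat V\to W$ that commutes with all
$\p^n$. By $1^0$ it does not decrease norms.

Partition $\N$ into $m$ infinite sets, and let $v^i$ be $v$ with its coordinates in the
$i$-th set deleted. By (3.4), $\|Jv^i+a\|\le\|v+a\|$. Averaging over $i$ gives
$\|(1-1/m)Jv+a\|\le\|v+a\|$. Letting $m\to\ii$, we see that our bijection is an
isometry.\fp

\sect{4. Passing to the predual}

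In this section $Z$ is an unconditional Banach module, and $W$, $V$, $W^e$ are as in
Proposition 1.2.

\st{Proposition 4.1} {\it Let $n\le\ii$. Then $Z$ satisfies $(L_n)$ if and only if $V$
satisfies $(M_n)$. In this case the conclusion of $(M_n)$ holds for all $v\in W$ with
$v_n=0$ and $\|v\|<1$.}

\pf By (F4), under either condition we have $Z_n=L_1(\mu_n)$ and $W_n=L_\ii(\mu_n)$.
For a characteristic function $e$ put $Z(e):=\{z:z_n=ez_n\}$. The annihilator of
$Z(e)$ in $W$ is $(1-e)W_n$.

Condition $(L_n)$ says that, for every $e$, the addition map
$Z(e)\oplus_1Z(1-e)\to Z$ takes the open unit ball onto the open unit ball.
Equivalently, its adjoint is isometric:
$$\|w\|=\max\{\operatorname{dist}(w,(1-e)W_n),\ \operatorname{dist}(w,eW_n)\}.$$
In other words, for all $v\in W$ with $v_n=0$, all $a,b\in W_n$ and all $e$,
$$
\|v+ea+(1-e)b\|\le\max\{\|v+a\|,\|v+b\|\}.\eqno(4.1)
$$
If $(M_n)$ holds, we get (4.1) for $v\in V$ by scaling, and then for all $v$ by (1.1).

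Conversely, assume (4.1), and let $D$ be the section over some $v\in W$ with $v_n=0$,
$\|v\|<1$. It is absolutely convex and weak$^*$ compact in $L_\ii(\mu_n)$. By (4.1), $D$
is stable under multiplication by simple functions of modulus at most 1, and hence by
the whole unit ball of $L_\ii(\mu_n)$. So $a\in D$ whenever $|a|\le|b|$ for some
$b\in D$. Again by (4.1), the positive part of $D$ is closed under finite maxima. Its
supremum $\rho$ is thus a weak$^*$ limit of elements of $D$, and
$D=\{a:|a|\le\rho\}$.\fp

\st{Proposition 4.2} {\it Suppose that $Z$ satisfies $(L_n)$ for all $n\le\ii$. Then
$V$ is additive at infinity if and only if $Z$ satisfies $(B)$ and $(C)$.}

\pf Write $\rho:=\rho_\ii$ and $\ex(z):=\|z\|-\|z_\ii\|\ge0$. For $g\in Z_\ii$ and
$v\in W^e$ with $\|v\|<1$ put
$$k_g(v):=\sup\{\re v(z)-\ex(z):\ z_\ii=g\}.$$
As a function of $g$, the difference
$\|g\|-k_g(v)=\inf\{\|z\|-\re v(z):z_\ii=g\}$ is sublinear and continuous. For
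$a\in W_\ii$, it dominates $\re a$ exactly when $\|v+a\|\le1$, that is, when
$|a|\le\rho(v)$. By the Hahn--Banach theorem it equals $\int\rho(v)|g|\,d\mu_\ii$. Thus
$$
k_g(v)=\int(1-\rho(v))|g|\,d\mu_\ii.\eqno(4.2)
$$
Further, by Proposition 1.2, $\|z\|$ is the supremum of $\re(v+a)(z)$ over
$v\in W_{00}$, $a\in W_\ii$ with $\|v+a\|<1$. For such pairs and $g=z_\ii$ we have
$\re a(g)\le\|g\|-k_g(v)$. Together with the definition of $k_g$, this gives
$$
\ex(z)=\sup\{\re v(z)-k_g(v):\ v\in W_{00},\ \|v\|<1\}\qquad(g=z_\ii).\eqno(4.3)
$$
Finally, let $z_\ii=z'_\ii=g$ and $z'':=\p^n\cd z+(1-\p^n)\cd z'$. Then $z''_\ii=g$,
$$
v(z'')=v_n(z)+(v-v_n)(z'),\eqno(4.4)
$$
and $(C)$ says that $\ex(z'')\le\ex(z)+\ex(z')$.

\smallskip
Assume $(B)$ and $(C)$. The function $k_g$ is convex and vanishes at 0, so
$k_g(tv)\le tk_g(v)$ for $0<t<1$. Given $z$ with $z_\ii=g$, take $u$ as in $(B)$. Then
$$
\re v(z)-\ex(z)\le\re v(z-u)+\e\le t^{-1}(k_g(tv)+\e)+\e.
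$$
Hence $k_g(tv)=tk_g(v)$. So $k_g$ is the restriction of a sublinear function, and
$k_g(v)\le k_g(v_n)+k_g(v-v_n)$. The reverse inequality follows from $(C)$ and (4.4).
Therefore $k_g(v)=\sum_nk_g(v_n)$ for $v\in W_{00}$. Since $g$ is arbitrary, (4.2)
shows that $1-\rho$ is positively homogeneous and that
$1-\rho(v)=\sum_n(1-\rho(v_n))$ for such $v$. This is additivity at infinity.

\smallskip
Now assume additivity at infinity. By (4.2), $k_g(v)=k_g(v_n)+k_g(v-v_n)$ for
$v\in W_{00}$. So (4.3) and (4.4) give $(C)$.

By (1.1), the section over $v\in W^e$ is the intersection of the sections over the
vectors $P^N\cd v$. Hence $1-\rho(v)=\sup_N\sum_{n\le N}q_n(v_n)$, and so
$k_g(v/2)=k_g(v)/2$ throughout the open unit ball of $W^e$.

Fix $z$ and $\e$, put $g:=z_\ii$, and consider the non-empty convex set
$D:=\{z'\in z+Z_{es}:\ex(z')\le\e\}$. For $(B)$ it is enough to show that
$\operatorname{dist}(z,D)\le\ex(z)$. Suppose this fails. Separation in $Z_{es}$ gives
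$v\in W^e$ with $\|v\|<1$ and a number $d>\ex(z)$ such that $\re v(z')\le\re v(z)-d$ for
all $z'\in D$. For $\eta>0$ choose $z'$ with $z'_\ii=g$ and
$$\tfrac12\re v(z')-\ex(z')\ge k_g(v/2)-\eta=\tfrac12k_g(v)-\eta.$$
Since $k_g(v)\ge\re v(z')-\ex(z')$, we get $\ex(z')\le2\eta$. We also get
$$\re v(z')\ge k_g(v)-2\eta\ge\re v(z)-\ex(z)-2\eta.$$
For small $\eta$ we have $z'\in D$, and this contradicts the choice of $v$.\fp

\st{Proof of Theorems I and II}
\pf By Proposition 1.1 we may assume that $Z=Z^\flat$. By (F1), $Z$ is $\cH$-flat if
and only if $W=\widehat V$ is $\cH$-injective. By Propositions 2.3, 2.4 and Theorem
3.2, this happens exactly when $V$ is a box module that is additive at infinity.
Propositions 4.1 and 4.2 now give Theorem I.

A morphism from an essential module into $W$ takes values in $W^e=(Z_{es})^*$. So $Z$
is $\cH_{es}$-flat if and only if $Z_{es}$ is, and in Theorem II we may assume that $Z$
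is essential. Then $W_\ii=0$. Necessity follows from Propositions 2.3 and 4.1, and
sufficiency from Theorem I.\fp

\sect{5. Tensoring arbitrary isometric morphisms}

In this section $A=c_0$. For a normed space $E$ we have
$\bb(c_0^+,E)=\bb(c_0,E)\oplus_\ii E$ as normed spaces. The summand $E$, consisting of
the operators that vanish on $c_0$, is the annihilator of this module.

\st{Lemma 5.1} {\it The modules listed in Theorem IV(iii) are $\cN$-injective.}

\pf Let $X\subseteq Y$, and let $E=C(\Om)$ with $\Om$ Stonean. Given a contractive
morphism $\va:X\to\bb(c_0^+,E)$, extend the operator $x\mapsto\va(x)(1)$ to a
contraction $T:Y\to E$. Then $\psi(y)(a):=T(a\cd y)$ defines a contractive morphism
extending $\va$. For $\bb(c_0,E)$ do the same with the operator
$x\mapsto\lim_N\va(x)(P^N)$, defined on $X_{00}$.

Now $\bb(c_0,E)$ is the module $F(\Om,(\Om_n))$ with all $\Om_n=\Om$. A general
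$F(\Om,(\Om_n))$ is its image under the contractive module projection
$(w_n)\mapsto(\chi_{\Om_n}w_n)$. Such images, and $\oplus_\ii$-sums, inherit
$\cN$-injectivity.\fp

\st{Lemma 5.2} {\it Let $W$ be $\cN$-injective. Then $W_\ii=C(\Om')$ with $\Om'$
Stonean, and there is an $M$-projection $S$ of $W$ onto $W_\ii$. The morphism
$$\Theta:W\to G:=\bb(c_0^+,W_\ii),\qquad\Theta(w)(a):=S(a\cd w),$$
has a right inverse $\Lambda$, which is a contractive morphism such that
$\Pi:=\Lambda\Theta$ is an $M$-projection. Consequently $W\cong G\oplus_\ii\ker\Pi$,
and $\ker\Pi$ is faithful and $\cN$-injective.}

\pf Take a linear isometry $\iota:W\to l_\ii(J)$ and put
$\mathcal C:=\bb(c_0^+,l_\ii(J))$. The formula $j(w)(a):=\iota(a\cd w)$ defines an
isometric morphism $j:W\to\mathcal C$. By injectivity there is a contractive morphism
$R$ with $Rj={\bf 1}$. Both $j$ and $R$ map annihilators into annihilators. So $W_\ii$
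is a contractive retract of $l_\ii(J)$, and (F2) applies to it.

Let $Q$ be the $M$-projection of $\mathcal C$ onto its annihilator. Then $S:=RQj$ is a
projection onto $W_\ii$, and
$$\|Sw+(1-S)w'\|=\|R(Qjw+(1-Q)jw')\|\le\max\{\|w\|,\|w'\|\}.$$
This inequality means that $S$ is an $M$-projection.

We have $\|Sw\|\le\|\Theta w\|\le\|w\|$ and $\|w+W_\ii\|=\|w-Sw\|$. Therefore
$w\mapsto(\Theta w,w+W_\ii)$ is an isometric morphism $W\to G\oplus_\ii W/W_\ii$. Let
$R'$ be a contractive morphism which is left inverse to it, and put
$\Lambda g:=R'(g,0)$. Then $\Lambda\Theta u=u$ for $u\in W_\ii$.

We claim that $S\Lambda g=g(1)$ for all $g\in G$. This is clear for $g=\Theta u$ with
$u\in W_\ii$, so let $g(1)=0$ and $\|g\|\le1$. For every $u$ in the unit ball of $W_\ii$
we have $\|g+\Theta u\|\le1$, and hence $\|S\Lambda g+u\|\le1$. This forces
$S\Lambda g=0$, as claimed. It follows that
$(\Theta\Lambda g)(a)=S\Lambda(a\cd g)=g(a)$, that is, $\Theta\Lambda={\bf 1}$.

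Finally, $\Pi w+(1-\Pi)w'=R'(\Theta w,w'+W_\ii)$ has norm at most
$\max\{\|w\|,\|w'\|\}$, so $\Pi$ is an $M$-projection. It is a morphism and it fixes
$W_\ii$. The last assertion follows.\fp

\st{Proposition 5.3} {\it A faithful $\cN$-injective module $W$ is isometrically
isomorphic to some $F(\Om,(\Om_n))$.}

\pf The morphism $R$ of the previous proof now vanishes on the annihilator of
$\mathcal C$. So $W$ is a contractive module retract of $\bb(c_0,l_\ii(J))$. In the
latter module $\|w\|=\sup_N\|P^N\cd w\|$, and every sequence of coordinates with bounded
partial sums belongs to some vector. Both properties pass to retracts. Hence $W$ is
unconditional and $W=\widehat V$, where $V:=W_{00}$. By Proposition 2.3, $V$ is a box
module; write $W_n=C(\Om_n)$.

$1^0$. Fix $N$ with $U:=P^N\cd W\ne0$; this module is $\cN$-injective. Let $K$ be the
unit ball of $U^*$ with the weak$^*$ topology. The morphism
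$$j:U\to C(K;l_1^N),\qquad j(w)(z):=(z(w_1),\dots,z(w_N)),$$
is isometric. So it has a left inverse $R$ which is a contractive morphism. Since
$j^*R^*={\bf 1}$, the operator $R^*$ is isometric.

Let $f$ be an extreme point of $K$, and let $O(f)$ be its orbit under multiplication by
unimodular vectors of $\co^N$. By the Riesz theorem and polar decomposition, $R^*f$ is a
vector measure $\xi\sigma$, where $\sigma$ is a regular probability measure on $K$ and
$\xi=(\xi_1,\dots,\xi_N)$ consists of Borel functions with $|\xi_n|\le1$. Applying $j^*$,
we obtain the weak$^*$ integrals
$$
f=\int\xi(z)\cd z\,d\sigma(z),\qquad f_n=\int\xi_n(z)z_n\,d\sigma(z).\eqno(5.1)
$$
Since $f$ is extreme, the mean of $\xi(z)\cd z$ over any Borel set of positive measure
equals $f$. Let these sets be open neighbourhoods shrinking to a point $z^0$ of the
support of $\sigma$. We get $f=\eta\cd z^0$, where $\eta$ is a cluster point of the
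corresponding means of $\xi$. Write $\eta$ as the mean of two unimodular vectors and use
extremality again. We conclude that {\it the support of $\sigma$ lies in $O(f)$}.

Suppose that $f_n\ne0$. On $O(f)$ we have $\|z_n\|=\|f_n\|$, so (5.1) forces $|\xi_n|=1$
almost everywhere. Because $R$ is a morphism, $R^*g$ has only an $n$-th component for
$g\in W_n^*=\p^n\cd U^*$. We regard it as a scalar measure. Then
$R^*f_n=\xi_n\sigma$, and therefore
$$\|f_n\|=1,\qquad|R^*f_n|=\sigma.\eqno(5.2)$$
Let $f_n=(g+g')/2$, where $g,g'$ lie in the unit ball of $W_n^*$. By (5.2), the measures
$R^*g$ and $R^*g'$ are concentrated on $O(f)$. Applying $j^*$, we see that $g$ and $g'$
are multiples of $f_n$, and hence equal to $f_n$. Thus $f_n$ is extreme, that is, it is a
unimodular multiple of some $\delta_\om$, $\om\in\Om_n$.

$2^0$. We have shown that every orbit of extreme points of $K$ contains a functional
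$\sum_{\om\in\gamma}\delta_\om$, where $\gamma\subseteq\Om_1\sqcup\dots\sqcup\Om_N$ meets
each $\Om_n$ at most once. By (5.2), any one point of $\gamma$ determines $\sigma$, and
hence the orbit. So distinct sets $\gamma$ are disjoint. They cover each $\Om_n$, because
$\{f\in K:f_n=\delta_\om\}$ is a non-empty closed face of $K$, and so contains an extreme
point.

Let $\om\in\Om_m$ and $\om'\in\Om_n$ with $m\ne n$. The same argument, applied to the face
$\{f\in K:f_m=\delta_\om,\ f_n=\delta_{\om'}\}$, shows that $\om$ and $\om'$ lie in one
set $\gamma$ if and only if $\|\delta_\om+\delta_{\om'}\|\le1$. This condition does not
depend on $N$. We thus obtain a partition of $\bigsqcup_{n\in\N}\Om_n$ into classes
$\gamma$, each meeting every $\Om_n$ at most once, such that
$$
\|w\|=\sup_\gamma\sum_{\om\in\gamma}|w(\om)|\qquad(w\in V).\eqno(5.3)
$$

$3^0$. The condition $\|\delta_\om+\delta_{\om'}\|\le1$ defines a closed subset of
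$\Om_m\times\Om_n$. This subset is therefore the graph of a homeomorphism between closed
sets $\Om_{mn}\subseteq\Om_m$ and $\Om_{nm}\subseteq\Om_n$. Let $v\in W_n$ be the
constant function $1/2$. By (5.3) and Urysohn's lemma, $\rho_m(v)$ equals $1/2$ on
$\Om_{mn}$ and 1 elsewhere. It is continuous, so $\Om_{mn}$ is clopen.

Identify the set of classes with the topological sum $T$ of the Stonean spaces
$T_n:=\Om_n\setminus\bigcup_{m<n}\Om_{nm}$. Each $\Om_n$ is then mapped homeomorphically
onto a compact open subset of $T$. The space $\Om:=\beta T$ is Stonean, and (5.3) gives
$W=\widehat V=F(\Om,(\Om_n))$.\fp

Theorem IV(iii) follows from the last three statements.

\st{Proof of Theorem III}
\pf By (F1) we may assume that $Z$ is complete. The dual of $L_1(\nu;c_0^+)$ is
$\bb(c_0^+,L_\ii(\nu))$. The dual of $L(\mu,(\Delta_n))$ is $F(\Om,(\Om_n))$, where
$C(\Om)=L_\ii(\mu)$ and $\Om_n$ corresponds to $\Delta_n$. So sufficiency follows from
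Lemma 5.1.

Conversely, let $W=Z^*$ be $\cN$-injective, and use Lemma 5.2. By (F5), $S=s^*$ and
$\Pi=\pi^*$ for $L$-projections $s,\pi$ on $Z$, and $\pi$ is a morphism. The dual of $sZ$
is $W_\ii$, so $sZ=L_1(\nu)$ by (F4). The morphism
$$\theta:L_1(\nu;c_0^+)=c_0^+\widehat\otimes\,sZ\to Z,\qquad a\otimes z\mapsto a\cd z,$$
has the adjoint $\Theta$. Since $\Theta\Lambda={\bf 1}$, the map $\theta$ is isometric. Its
image is the pre-annihilator of $\ker\Theta=\ker\Pi$, which is $\pi Z$. Hence
$Z\cong L_1(\nu;c_0^+)\oplus_1Z'$, where $Z':=\ker\pi$. The dual of $Z'$ is the faithful
module $\ker\Pi$, so $Z'$ is essential.

Represent $(Z')^*$ as $F(\Om,(\Om_n))$ by the construction of Proposition 5.3. Each
$C(\Om_n)=(Z'_n)^*$ is an $L_\ii$-algebra by (F4). Hence so is each $C(T_n)$, and so is
their $l_\ii$-sum $C(\Om)$. Write $C(\Om)=L_\ii(\mu)$, and let $\Delta_n$ correspond to
$\Om_n$. By (F4), the identifications $(Z'_n)^*=L_\ii(\Delta_n,\mu)$ are adjoint to
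identifications $L_1(\Delta_n,\mu)=Z'_n$. Together these give compatible bijective
morphisms $P^N\cd L(\mu,(\Delta_n))\to P^N\cd Z'$. Their adjoints are isometric
isomorphisms, so they are isometric too. Both modules are essential and complete, and we
conclude that $Z'\cong L(\mu,(\Delta_n))$.\fp

\sect{6. Examples and counter-examples}

All modules in this section are over $c_0$.

\st{Example 6.1} Let $Z$ be the completion of a homogeneous module. By continuity,
replacing one coordinate by a vector of equal norm does not change the norm in $Z$.
Suppose that $n\in\N$, $Z_n=L_1(\mu_n)$ and $z_n\ne0$. Put
$$t:=\|\chi_\Delta z_n\|/\|z_n\|,\qquad z':=\chi_\Delta z_n+t(z-z_n);$$
this is the decomposition used in \cite[Lemma 3.4]{h1}. Then $\|z'\|=t\|z\|$ and
$\|z-z'\|=(1-t)\|z\|$, so $(L_n)$ holds. Hence Theorems I and II contain the main theorem
of \cite{h1}.

They also give flat modules that are in general not homogeneous, such as
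$L_1(\mu;l_p)$ for $1<p<\ii$. Here one takes $z':=\chi_\Delta z$.

\st{Example 6.2} Let $Z=Z_1\oplus Z_2=\co^2\oplus\co$ with the norm
$\max\{\|x\|_1,\|x\|_\ii+|t|\}$. It is essential, and both coordinate spaces are
$L_1$-spaces. The vector $((1,1),1)$ has norm 2, whereas
$\|((1,0),t)\|+\|((0,1),1-t)\|\ge3$ for all $t$. So the condition $(L_1)$ fails, and $Z$ is
not even $\cH_{es}$-flat.

\st{Example 6.3} Give the space $c$ of convergent sequences the norm
$(\|z\|_\ii^p+|\lim z|^p)^{1/p}$, $1\le p\le\ii$. This is a homogeneous module in which all
$Z_n$, $n\le\ii$, are one-dimensional. So all $(L_n)$ hold. Condition $(C)$ holds too: its
first term is at most $\max\{\|z\|,\|z'\|\}$, and its second is at most
$\min\{\|z\|,\|z'\|\}$.

For $p=1$ and $p=\ii$ we obtain $(B)$ by truncating the moduli of the coordinates at the
level $|\lim z|$. For $1<p<\ii$ take $z=(2,1,1,\dots)$. As $\e\to0$, the first inequality
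in $(B)$ forces $\liminf|u_1|\ge1$. But $\|z\|-\|z_\ii\|=(2^p+1)^{1/p}-2^{1/p}<1$. Thus
{\it this module is $\cH$-flat exactly for $p=1$ and $p=\ii$}.

\st{Example 6.4} Give $c$ the norm $\max\{\|z\|_\ii,|z_1|+|z_2|\}$. All $(L_n)$ hold, and
so does $(B)$: truncate as before, shrinking the pair $(z_1,z_2)$ radially in $l_1^2$. But
$(C)$ fails for $n=1$, $z=(1,0,1,1,\dots)$ and $z'=(0,1,1,1,\dots)$.

The module $l_\ii$ satisfies $(B)$ and $(C)$, by the arguments of Example 6.3 with
$\limsup|z_n|$ in place of $|\lim z|$. It fails $(L_\ii)$, because $l_\ii/c_0$ is not an
$L_1$-space. This recovers \cite[Theorem 4.3]{h1}. We see that none of $(L_\ii)$, $(B)$,
$(C)$ can be dropped from Theorem I, even for homogeneous modules of scalar sequences.

\st{Example 6.5} For $1<p<\ii$ the module $l_p$ is $\cH$-flat but not $\cN$-flat.
Otherwise, being essential, it would be some $L(\mu,(\Delta_n))$ by Theorem III. The sets
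$\Delta_1,\Delta_2$ would be atoms, hence equal or disjoint up to null sets. So $l_p^2$
would coincide with $l_\ii^2$ or with $l_1^2$.

\st{Remark} The criteria in Theorems I and II do not involve the norm of the sequence
algebra. Theorem III does use the norm of $c_0$, and we make no claim about $\cN$-flat
modules over other sequence algebras.

\begin{thebibliography}{99}
\bibitem{ab} C.~D.~Aliprantis, O.~Burkinshaw. Positive Operators. Academic Press, 1985.
\bibitem{cam} M.~Cambern. On isomorphisms with small bound, Proc. Amer. Math. Soc. 18
(1967) 1062--1066.
\bibitem{car} D.~I.~Cartwright. Extensions of positive operators between Banach lattices,
Mem. Amer. Math. Soc. 164 (1975).
\bibitem{gro} A.~Grothendieck. Une caract\'erisation vectorielle-m\'etrique des espaces
$L^1$, Canad. J. Math. 7 (1955) 552--561.
\bibitem{hww} P.~Harmand, D.~Werner, W.~Werner. $M$-Ideals in Banach Spaces and Banach
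Algebras. Lecture Notes in Math. 1547, Springer, 1993.
\bibitem{has} M.~Hasumi. The extension property of complex Banach spaces, T\^ohoku Math.
J. 10 (1958) 135--142.
\bibitem{hay} R.~Haydon. Injective Banach lattices, Math. Z. 156 (1977) 19--47.
\bibitem{h1} A.~Ya.~Helemskii. Extreme flatness and Hahn--Banach type theorems for normed
modules over $c_0$, arXiv:1005.0489.
\bibitem{h2} A.~Ya.~Helemskii. Metric version of flatness and Hahn--Banach type theorems
for normed modules over sequence algebras, Studia Math. 206 (2011) 135--160.
\bibitem{h3} A.~Ya.~Helemskii. Metric version of projectivity for normed modules over
sequence algebras, arXiv:1104.2463.
\bibitem{n1} N.~T.~Nemesh. The geometry of projective, injective, and flat Banach modules,
J. Math. Sci. 237 (2019) 445--459.
\bibitem{n2} N.~T.~Nemesh. Metric and topological homology. Projectivity, injectivity and
flatness, arXiv:2203.09765.
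\bibitem{pn} J.~Peetre, P.~Nilsson. Banach couples. I. Elementary theory,
arXiv:2303.06622.
\bibitem{tak} M.~Takesaki. Theory of Operator Algebras I. Springer, 1979.
\bibitem{yost} D.~Yost. Best approximation and intersections of balls in Banach spaces,
Bull. Austral. Math. Soc. 20 (1979) 285--300.
\end{thebibliography}

\end{document}
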